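\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mU}{\mathcal U}
\newcommand{\dX}{\partial X}

\title{Global Inversions in Ultrasound Modulated Optical Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ultrasound modulated optical tomography seeks the diffusion and absorption coefficients of a medium from internal functionals $\gamma|\nabla u|^2+\eta\sigma u^2$. Bal and Moskow proved local stability under an ellipticity condition, an injectivity hypothesis, and additional boundary measurements. We show that ellipticity alone is necessary and sufficient for Lipschitz stability, that the stability is global, and that the boundary measurements are generically unnecessary. The least number of functionals giving such stability is three in the plane and four in higher dimensions. Uniqueness requires less: two well-chosen functionals suffice. Finally, six explicit illuminations, independent of the medium, determine every smooth medium in every dimension.
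\end{abstract}

\maketitle

\section{Introduction}

We consider diffuse light in a bounded, connected, smooth open set $X\subset\Rm^n$, $n\ge2$, with diffusion coefficient $\gamma>0$ and absorption coefficient $\sigma\geq0$. An illumination $f$ produces the intensity $u$ given by
\begin{equation}\label{eq:diff}
Lu:=-\nabla\cdot\gamma\nabla u+\sigma u=0\quad\text{in }X,\qquad u=f\quad\text{on }\dX.
\end{equation}
In ultrasound modulated optical tomography (UMOT), acoustic waves perturb the medium while it is illuminated. In the model of Bal and Schotland \cite{BS}, this gives access to
\begin{equation}\label{eq:H}
H(x)=\gamma|\nabla u|^2(x)+\eta\sigma u^2(x),\qquad x\in X,
\end{equation}
where $\eta\neq0$ is a known constant of either sign. The problem is to recover $(\gamma,\sigma)$ from the functionals $H_1,\dots,H_J$ of a few illuminations $f_1,\dots,f_J$.

When $\sigma\equiv0$, the $H_j$ are power densities. Explicit reconstructions are then available if $n$ of the gradients are linearly independent \cite{CFGK,BBMT,MB}, and a single functional leads to a hyperbolic Cauchy problem \cite{B-APDE}. Ellipticity and generic injectivity of linearized hybrid problems are studied in \cite{KS,KS2,B-CM}. The closest work to ours is that of Bal and Moskow \cite{BM}. Their main theorem gives local Lipschitz stability for \eqref{eq:diff}--\eqref{eq:H}, assuming that the linearized system is elliptic and injective and that the Cauchy data of $\gamma$, $\sigma$ and the $u_j$ are known on $\dX$. They obtain injectivity on small domains and for an open dense set of coefficients, the latter with $J=3$ for $n=2$ and $J=5$ for $n\ge3$. The illuminations depend on the medium.

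We prove the following.
\begin{enumerate}
\item Ellipticity implies injectivity, global uniqueness, and global Lipschitz stability. Boundary data are needed only on an arbitrarily small patch, and not at all for an open dense set of elliptic illuminations (Theorems \ref{thm:inj} and \ref{thm:main}). Ellipticity is also necessary for this stability when $\sigma>0$ (Theorem \ref{thm:nec}).
\item For every smooth medium, the least number of functionals for which ellipticity can hold is $3$ if $n=2$ and $4$ if $n\geq3$ (Theorem \ref{thm:J}).
\item Two well-chosen functionals determine the two coefficients (Theorem \ref{thm:two}). So do those of $f_0,f_1,f_0+f_1$ for a generic pair with $f_0>0$ (Theorem \ref{thm:three}).
\item The six functionals of $1,x_1,x_2$ and their pairwise sums determine every smooth medium, in any dimension and with no boundary measurement (Theorem \ref{thm:six}).
\end{enumerate}
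The last result does not follow from ellipticity, because for $n\geq3$ no prescribed illumination avoids critical points in all media \cite{ABD}. We do not know whether six is the least possible number.

The formulation as a redundant elliptic system comes from \cite{B-CM,BM}. The idea of applying Calder\'on's uniqueness theorem to such systems is due to Bal \cite{B-CM}, who identified cases in which it works for power densities. Our Carleman estimate uses the classical commutator method \cite{Hor} with a second large parameter, as in \cite{EI}. Sweeping by level sets of a solution follows \cite{B-APDE}, and quotients of solutions are a familiar tool in photoacoustics \cite{BU}.

Section \ref{sec:system} sets up the system and section \ref{sec:inj} proves injectivity. The nonlinear problem is treated in section \ref{sec:nonlin}, the number of functionals in section \ref{sec:cond}, and prescribed illuminations in section \ref{sec:fixed}.

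\section{System and ellipticity}\label{sec:system}

Fix an integer $s>\frac n2+3$; this is more regularity than is asked in \cite{BM}. Let $\mC^s$ be the set of media $c=(\gamma,\sigma)\in H^s(X)^2$ with $\gamma>0$ and $\sigma\ge0$ on $\bar X$. A medium is \emph{smooth} if it is $C^\infty$ on $\bar X$. The set
\[
\mC_M=\{c\in\mC^{s+1}:\ \|c\|_{H^{s+1}}\le M,\ \gamma\ge 1/M\}
\]
is compact in $\mC^s$. Illuminations belong to $\mF=H^{s+1/2}(\dX)$, so that $u_j\in H^{s+1}(X)\subset C^4(\bar X)$. We write $f=(f_j)\in\mF^J$ and $\mH(c)=(H_j)$. A tilde marks the quantities of a second medium $\tilde c$ under the same illuminations, and $\nu$ is the outer normal.

Given $c,\tilde c\in\mC^s$ and $(h,\kappa)\in H^s(X)^2$, define $v=(v_j)$ and $\mA_{c,\tilde c}(h,\kappa)=(S_j)$ by
\begin{gather}
\tilde Lv_j=\nabla\cdot h\nabla u_j-\kappa u_j\quad\text{in }X,\qquad v_j=0\quad\text{on }\dX,\label{eq:v}\\
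S_j=h|\nabla u_j|^2+\tilde\gamma\nabla(u_j+\tilde u_j)\cdot\nabla v_j+\eta\kappa u_j^2+\eta\tilde\sigma(u_j+\tilde u_j)v_j.\label{eq:S}
\end{gather}
If $(h,\kappa)=\tilde c-c$, then $v_j=\tilde u_j-u_j$ and
\begin{equation}\label{eq:secant}
\mH(\tilde c)-\mH(c)=\mA_{c,\tilde c}(\tilde c-c).
\end{equation}
Since $H^{s-1}$ is an algebra, $\mA_{c,\tilde c}:H^s(X)^2\to H^s(X)^J$ depends continuously, in operator norm, on $(c,\tilde c,f)\in\mC^s\times\mC^s\times\mF^J$. The linearization of $\mH$ is $\mA_c:=\mA_{c,c}$.

We call $(h,\kappa,v)$ a \emph{null solution} if all $S_j$ vanish and either $\tilde c=c$ or $(h,\kappa)=\tilde c-c$. This covers both the kernel of $\mA_c$ and pairs of media with equal data. In either case $\tilde u_j-u_j$ is $0$ or $v_j$. We denote by $K$ the closure of $\{x\in X:(h,\kappa,v)(x)\ne0\}$.

Introduce the bilinear forms
\[
q[u](\xi,\xi')=|\nabla u|^2\,\xi\cdot\xi'-2(\nabla u\cdot\xi)(\nabla u\cdot\xi'),\qquad q_{jk}=u_k^2\,q[u_j]-u_j^2\,q[u_k].
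\]
The family $f$ is \emph{elliptic at $x$} if no real $\xi\ne0$ satisfies $q_{jk}(x;\xi,\xi)=0$ for all $j,k$. It is \emph{elliptic for $c$} if this holds at every $x\in\bar X$. This is the condition of \cite{BM} with denominators cleared. It is open in $(c,f)$, and it says that the $J\times2$ matrix with rows $(q[u_j](\xi,\xi),\eta u_j^2)$ is injective for $|\xi|=1$.

A vector $N\ne0$ is \emph{admissible at $x$} if no real $\xi\neq0$ satisfies
\begin{equation}\label{eq:adm}
q_{jk}(x;\xi,\xi)=q_{jk}(x;\xi,N)=0\qquad\text{for all }j,k.
\end{equation}
At an elliptic point every $N\neq0$ is admissible.

For a null solution, apply $\Delta$ to \eqref{eq:S} and eliminate $\Delta v_j$ by \eqref{eq:v}. This gives $P_jh+\eta u_j^2\Delta\kappa=R_j$, where
\[
P_j=|\nabla u_j|^2\Delta-\nabla(u_j+\tilde u_j)\otimes\nabla u_j:\nabla^2 .
\]
The remainder $R_j$ is linear, with bounded coefficients, in the derivatives of $h,\kappa$ of order at most one and those of $v_j$ of order at most two. Hence
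\begin{equation}\label{eq:Pjk}
P_{jk}h=u_k^2R_j-u_j^2R_k,\qquad P_{jk}:=u_k^2P_j-u_j^2P_k .
\end{equation}
The coefficient matrix of $P_{jk}$ is that of $q_{jk}$ wherever $\nabla v=0$. If $\tilde c=c$ is smooth, then $R_j\in H^{s-1}$. Indeed, third derivatives of $u_j$ occur only through $\nabla\Delta u_j$, and $\Delta u_j\in H^s$ by \eqref{eq:diff}.

We use Solonnikov's theorem \cite{Sol}; see also \cite[\S2.5]{B-CM}. Suppose a redundant Douglis--Nirenberg system has an injective principal symbol and satisfies the Lopatinskii condition. The latter means that the frozen homogeneous half-space problems have no nonzero solution $e^{i\xi'\cdot x'}V(x_n)$, $\xi'\ne0$, that decays as $x_n\to\infty$. Then the natural Sobolev norms of the unknowns are bounded by those of the data plus the $L^2$ norms of the unknowns. The estimate also holds locally.

\begin{lemma}\label{lem:lop}
Let $\tilde c=c$, $p\in\dX$ and $q_{jk}(p;\nu,\nu)\ne0$. Then the equations \eqref{eq:v}--\eqref{eq:S} with indices $j$ and $k$ satisfy the Lopatinskii condition at $p$.
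\end{lemma}

\begin{proof}
We may take $\gamma(p)=1$ and $|\xi'|=1$. For $G\in\Rm^n$, let $v_G$ be the decaying solution of $\Delta v_G=-G\cdot\nabla h$ that vanishes at $x_n=0$, and set $T(G)=|G|^2h+2G\cdot\nabla v_G$. The frozen equations read $T(\nabla u_i)+\eta u_i^2\kappa=0$ for $i=j,k$. Thus $T(G)=T(G')$ for $G=u_k\nabla u_j$ and $G'=u_j\nabla u_k$.

Applying $\Delta$ gives $q_{jk}(\nabla,\nabla)h=0$. Since $q_{jk}$ is real, a nonzero decaying $h$ must be a multiple of $e^{i\zeta\cdot x}$ with $\zeta=(\xi',\mu)$ and $\operatorname{Im}\mu>0$. Suppose $h=e^{i\zeta\cdot x}$ and put $\zeta_0=(\xi',i)$. Then $v_G=(G\cdot\zeta)E$, where $E=i(h-e^{i\zeta_0\cdot x})/(1+\mu^2)$, or $E=\frac i2x_nh$ if $\mu=i$. In both cases
\[
T(G)=\Big(|G|^2-\frac{2G_n\,G\cdot\zeta}{\mu+i}\Big)h+2i\,(G\cdot\zeta)(G\cdot\zeta_0)\,E ,
\]
and $h,E$ are linearly independent. With $g=(G\cdot(\xi',0),G_n)\in\Rm^2$ we have $(G\cdot\zeta)(G\cdot\zeta_0)=(g_1+\mu g_2)(g_1+ig_2)$. Each factor is an orientation-preserving linear isomorphism of the plane. The argument of the product therefore increases strictly, by $2\pi$, as $g$ makes a half turn, so the product determines $g$ up to sign.

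It follows that $g=\pm g'$, and the coefficient of $h$ then gives $|G|=|G'|$. This contradicts $q_{jk}(\nu,\nu)\neq0$. Hence $h=0$, then $v_j=v_k=0$, and $\kappa=0$ because $(u_j,u_k)\ne0$.
\end{proof}

If $f$ is elliptic for $c$, some $q_{jk}(\nu,\nu)$ is nonzero at each boundary point. We therefore recover the estimate of \cite[\S2]{BM}:
\begin{equation}\label{eq:fred}
\|(h,\kappa)\|_{H^s}\le C\big(\|\mA_c(h,\kappa)\|_{H^s}+\|(h,\kappa)\|_{L^2}\big).
\end{equation}

\section{Injectivity}\label{sec:inj}

Write $\|\cdot\|$ for the $L^2$ norm and $\|y\|_m=\sum_{|\beta|\le m}\tau^{m-|\beta|}\|\partial^\beta y\|$.

\begin{lemma}\label{lem:carl}
Let $P_l=\partial_ip_l^{ij}\partial_j$ be finitely many operators with real symmetric $C^2$ coefficients near $0$. Assume that no $\xi\ne0$ satisfies $p_l(0;\xi,\xi)=p_l(0;\xi,e_n)=0$ for all $l$. Let $\varphi=-x_n+\lambda x_n^2/2$. There are $C$ and $\lambda_0$ such that
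\begin{equation}\label{eq:carl}
\lambda\tau\|e^{\tau\varphi}z\|_1^2\le C\sum_l\|e^{\tau\varphi}P_lz\|^2
\end{equation}
for $\tau\ge\lambda\ge\lambda_0$ and all $z\in H^1$ supported in $|x|<1/(2\lambda)$ with $P_lz\in L^2$. For a single elliptic operator $P$, we also have $\lambda\tau^{-1}\|e^{\tau\varphi}z\|_2^2\le C\|e^{\tau\varphi}Pz\|^2$.
\end{lemma}

\begin{proof}
By Friedrichs' lemma we may assume that $z$ is smooth. Let $y=e^{\tau\varphi}z$, drop the index $l$, and set $Z=p^{nj}\partial_j$ and $V^j=\varphi'p^{nj}$. Note that $\frac12\le|\varphi'|\le\frac32$ on the support. Then $P_\tau:=e^{\tau\varphi}Pe^{-\tau\varphi}=B+A$, where
\[
B=P+\tau^2\varphi'^2p^{nn},\qquad A=-\tau(2V\cdot\nabla+\nabla\cdot V).
\]
Integration by parts gives
\begin{align*}
\langle By,Ay\rangle={}&\tau\int\Big(2p^{ij}y_i(\partial_jV^k)y_k-(V\cdot\nabla p^{ij})y_iy_j+p^{ij}y_i\,y\,\partial_j\nabla\cdot V\Big)\\
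&+\tau^3\int y^2\,V\cdot\nabla(\varphi'^2p^{nn})\\
={}&2\lambda\tau\big(\|Zy\|^2+\tau^2\|\varphi'p^{nn}y\|^2\big)+O(\tau)\|y\|_1^2,
\end{align*}
uniformly for $\tau\ge\lambda$. Taking $\xi=e_n$ in the hypothesis shows that some $p_l^{nn}(0)$ is nonzero. Since $\|P_\tau y\|^2\geq2\langle By,Ay\rangle$, we get for large $\lambda$
\begin{equation}\label{eq:c1}
\lambda\tau\Big(\sum_l\|Z_ly\|^2+\tau^2\|y\|^2\Big)\le C\sum_l\|P_{l,\tau}y\|^2+C\tau\|y\|_1^2 .
\end{equation}

By homogeneity, the hypothesis also gives
\[
|\xi|\le C\tau+C\sum_l\Big(|p_l(0;\xi,e_n)|+\frac{|p_l(0;\xi,\xi)|}{(\tau^2+|\xi|^2)^{1/2}}\Big).
\]
Let $\Lambda=(\tau^2-\Delta)^{-1/2}$. We use Plancherel's theorem, then unfreeze the coefficients at the cost of a term $C\lambda^{-1}\|\nabla y\|$, which is absorbed. This yields $\|y\|_1\le C\tau\|y\|+C\sum_l(\|Z_ly\|+\|\Lambda P_ly\|)$. Moreover $\|\Lambda P_ly\|\le\tau^{-1}\|P_{l,\tau}y\|+C\tau\|y\|$. Together with \eqref{eq:c1}, this proves \eqref{eq:carl} for large $\lambda$. For elliptic $P$, combine \eqref{eq:carl} with $\|y\|_2\le C(\|P_\tau y\|+\tau\|y\|_1)$.
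\end{proof}

\begin{proposition}\label{prop:ucp}
Consider a null solution with $h=\partial_\nu v=0$ on a possibly empty open set $\Gamma\subset\dX$. Let $x_0\in K\cap(X\cup\Gamma)$ be a local minimum point on $K$ of a $C^2$ function $\phi$ with $\nabla\phi(x_0)\neq0$. Then $\nabla\phi(x_0)$ is not admissible at $x_0$.
\end{proposition}

\begin{proof}
Suppose that it is admissible. Then $\sum u_j^2>0$ near $x_0$, so \eqref{eq:S} expresses $\kappa$ in terms of $h$, $v$ and $\nabla v$. By \eqref{eq:Pjk} and \eqref{eq:v},
\begin{equation}\label{eq:ineq}
\begin{aligned}
|P_{jk}h|&\le C(|h|+|\nabla h|+|v|+|\nabla v|+|\nabla^2v|),\\
|\Delta v|&\le C(|h|+|\nabla h|+|v|+|\nabla v|).
\end{aligned}
\end{equation}
Also $\nabla v(x_0)=0$, since $x_0$ lies in $\Gamma$ or is a limit of points of $X\setminus K$. So the $P_{jk}$ have the symbols $q_{jk}$ at $x_0$.

If $x_0\in\Gamma$, extend $h$ and $v$ by zero outside $X$, and extend the coefficients as $C^2$ functions. On $\Gamma$ near $x_0$ we have $\kappa=0$, and \eqref{eq:v} gives $\tilde\gamma\partial_\nu^2v_j=-\partial_\nu u_j\,\partial_\nu h$. The normal derivative of \eqref{eq:S} is therefore $q[u_j](\nu,\nu)\partial_\nu h+\eta u_j^2\partial_\nu\kappa=0$, whence $q_{jk}(\nu,\nu)\partial_\nu h=0$. Thus $P_{jk}h$ has no surface term. The extensions satisfy $h\in H^1$, $v\in H^2$ and \eqref{eq:ineq}.

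Choose smooth coordinates centered at $x_0$ in which $K\subset\{x_n\ge|x|^2\}$ locally and $e_n$ is the direction of $\nabla\phi(x_0)$. Let $\chi$ be supported in $|x|<1/(2\lambda)$ and equal to $1$ near $0$. On $K\cap\operatorname{supp}\nabla\chi$ we have $\varphi\le-\eps$ for some $\eps=\eps(\lambda)>0$. Set $Y=e^{\tau\varphi}\chi h$ and $Y'=e^{\tau\varphi}\chi v$. Lemma \ref{lem:carl} and \eqref{eq:ineq} give
\begin{align*}
\lambda\tau\|Y\|_1^2&\le C(\|Y\|_1^2+\|Y'\|_2^2)+C_\lambda e^{-2\eps\tau},\\
\lambda\|Y'\|_2^2&\le C\tau(\|Y\|_1^2+\|Y'\|_1^2)+C_\lambda\tau e^{-2\eps\tau},
\end{align*}
with $C$ independent of $\lambda$. Add the two inequalities, use $\tau\|Y'\|_1^2\le\|Y'\|_2^2$, and fix $\lambda$ large. We obtain $\|Y\|^2+\|Y'\|^2\le C_\lambda\tau e^{-2\eps\tau}$. Letting $\tau\to\infty$ shows that $h$ and $v$ vanish near $x_0$, and then so does $\kappa$. This contradicts $x_0\in K$.
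\end{proof}

\begin{theorem}\label{thm:inj}
Let $f$ be elliptic for $c\in\mC^s$, and let $\Gamma\subset\dX$ be open and nonempty. Every null solution with $h=\partial_\nu v=0$ on $\Gamma$ vanishes. In particular, $\mH(c)$ and the values of $\gamma$ and $\partial_\nu u_j$ on $\Gamma$ determine $c$ among all media in $\mC^s$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ucp}, with $\phi$ a defining function of $X$, shows that $K\cap\Gamma=\emptyset$. If $K\neq\emptyset$, then $\partial K$ meets $X$, because $X$ is connected. Take $y\in X\setminus K$ close to a point of $\partial K\cap X$. The function $\phi=|x-y|^2$ attains its minimum over $K$ inside $X$, contradicting the proposition.
\end{proof}

We now remove the boundary data. This cannot be done by pointwise algebra: even for $\sigma\equiv0$, the Cauchy data and one functional may leave two candidates for $\gamma$ at a boundary point \cite{BR}. We use instead the fact that $v$ is smoother than $u$. Call $g\in\mF$ \emph{rough} if it is of class $H^{s+3/2}$ on no nonempty open subset of $\dX$. Rough functions are residual in $\mF$, since for each cutoff $\chi\not\equiv0$ the sets $\{g:\|\chi g\|_{H^{s+3/2}}\le m\}$ are closed and nowhere dense.

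\begin{lemma}\label{lem:rough}
Let $c,\tilde c\in\mC^{s+1}$, and consider a null solution with $h,\kappa\in H^{s+1}$ near an open set $\Gamma\subset\dX$. If $f_l$ is rough, then $h=\partial_\nu v_l=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Drop the index $l$ and work near $\Gamma$. Since $\Delta u\in H^s$, equation \eqref{eq:v} gives $v\in H^{s+2}$. Then \eqref{eq:S} gives $h|\nabla u|^2+2\tilde\gamma\nabla v\cdot\nabla u\in H^{s+1}$. Applying a smooth vector field $Y$ tangent to $\dX$, we find
\[
V\cdot\nabla(Yu)\in H^s,\qquad\Delta(Yu)\in H^{s-1},\qquad V:=h\nabla u+\tilde\gamma\nabla v\in H^s.
\]
Near a point where $V\cdot\nu\neq0$, this is an oblique derivative problem for $Yu$. Elliptic regularity \cite{ADN} gives $Yu\in H^{s+1}$ for every such $Y$, so $f$ is locally in $H^{s+3/2}$. Since $f$ is rough, $V\cdot\nu=0$ on $\Gamma$. That is,
\[
h\,\partial_\nu u=-\tilde\gamma\,\partial_\nu v\in H^{s+1/2}_{\rm loc}(\Gamma).
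\]
Near a point where $h\neq0$, regularity for the Neumann problem would give $u\in H^{s+2}$, again contradicting roughness. So $h=0$ on $\Gamma$, and then $\partial_\nu v=0$.
\end{proof}

An element of $\ker\mA_c$ is a priori only in $H^s$, so the linearized problem needs one more step.

\begin{theorem}\label{thm:gen}
Let $c$ be smooth. The families $f$ for which $\mA_c$ is injective form an open dense subset of the families that are elliptic for $c$.
\end{theorem}

\begin{proof}
By \eqref{eq:fred} and compactness, an injective $\mA_c$ is bounded below. This gives openness.

For density, fix $p\in\dX$ and an elliptic $f$. After a small perturbation, $f$ is smooth and $u_i(p)\partial_\nu u_i(p)\neq0$ for all $i$. Choose $j,k$ with $q_{jk}(p;\nu,\nu)\ne0$. Ellipticity requires $J\geq3$ (see the first paragraph of the proof of Theorem \ref{thm:J}), so there is a third index $l$. Replace $f_l$ by a nearby rough function. All the open conditions above persist.

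Let $(h,\kappa)\in\ker\mA_c$. For $i=j,k$ and all $a,b$, equations \eqref{eq:v}, \eqref{eq:S} and \eqref{eq:Pjk} give
\[
\gamma\Delta v_i+\nabla u_i\cdot\nabla h\in H^s,\qquad
|\nabla u_i|^2h+2\gamma\nabla u_i\cdot\nabla v_i+\eta u_i^2\kappa\in H^{s+1},\qquad
P_{ab}h\in H^{s-1}.
\]
This is a system for $(h,\kappa,v_j,v_k)$ in which $u_j$ and $u_k$ are smooth and the $P_{ab}$ have $H^s$ coefficients. Its symbol is injective, since the $P_{ab}$ control $h$. By Lemma \ref{lem:lop}, it satisfies the Lopatinskii condition near $p$.

Solonnikov's estimate, applied to tangential difference quotients, shows that the tangential derivatives of $h$ belong to $H^s$ near $p$. Since $\dX$ is noncharacteristic for $P_{jk}$, it follows that $h\in H^{s+1}$ there. The first relation then gives $v_i\in H^{s+2}$, and the second gives $\kappa\in H^{s+1}$.

By Lemma \ref{lem:rough}, $h=\partial_\nu v_l=0$ on a neighborhood $\Gamma$ of $p$ in $\dX$. On $\Gamma$, the equation $S_l=0$ now gives $\kappa=0$, and $S_i=0$ gives $\partial_\nu v_i=0$ for every $i$. Theorem \ref{thm:inj} concludes the proof.
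\end{proof}

\section{Global reconstruction for the nonlinear problem}\label{sec:nonlin}

The following theorem strengthens the main theorem of \cite{BM}. There is no injectivity hypothesis, and $\tilde c$ need not be close to $c$.

\begin{theorem}\label{thm:main}
Let $f^0$ be elliptic for $c_0\in\mC^s$, let $\Gamma\subset\dX$ be open and nonempty, and let $M>0$. There are a constant $C$ and a neighborhood $\mU$ of $c_0$ in $\mC^s$ such that
\begin{equation}\label{eq:stab}
\|c-\tilde c\|_{H^s}\le C\Big(\|\mH(c)-\mH(\tilde c)\|_{H^s}+\|\gamma-\tilde\gamma\|_{L^2(\Gamma)}+\sum_j\|\partial_\nu(u_j-\tilde u_j)\|_{L^2(\Gamma)}\Big)
\end{equation}
for all $c\in\mU$, all $\tilde c\in\mU\cup\mC_M$, and all $f$ close to $f^0$.

If $c_0$ is smooth, then for $f^0$ in an open dense subset of the families elliptic for $c_0$, the same statement holds with
\begin{equation}\label{eq:stab2}
\|c-\tilde c\|_{H^s}\le C\|\mH(c)-\mH(\tilde c)\|_{H^s}.
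\end{equation}
\end{theorem}

\begin{proof}
Consider the operator
\[
(h,\kappa)\mapsto\big(\mA_{c,\tilde c}(h,\kappa),\,h|_\Gamma,\,\partial_\nu v|_\Gamma\big).
\]
At $(c,\tilde c,f)=(c_0,c_0,f^0)$ it is injective by Theorem \ref{thm:inj}, and hence bounded below by \eqref{eq:fred} and compactness. By continuity, it is uniformly bounded below for $c,\tilde c$ in an open neighborhood $\mU_0$ of $c_0$ and $f$ near $f^0$. With \eqref{eq:secant}, this proves \eqref{eq:stab} for $c,\tilde c\in\mU_0$.

For $(c,f)=(c_0,f^0)$, the expression in parentheses in \eqref{eq:stab} is a continuous function of $\tilde c$ on the compact set $\mC_M\setminus\mU_0$. It is positive there by Theorem \ref{thm:inj}. It therefore stays bounded below on this set for $(c,f)$ near $(c_0,f^0)$. Since the left-hand side is bounded, \eqref{eq:stab} follows.

The set of $f^0$ for which the second statement holds is open by definition. It contains every elliptic $f^0$ whose components are rough and for which $\mA_{c_0}$ is injective. Indeed, the argument above then applies without the boundary terms, because $\mH(\tilde c)=\mH(c_0)$ and $\tilde c\in\mC_M$ imply $\tilde c=c_0$ by Lemma \ref{lem:rough} and Theorem \ref{thm:inj}. Such $f^0$ are dense by Theorem \ref{thm:gen}.
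\end{proof}

Being open, the set of illuminations for which \eqref{eq:stab2} holds contains smooth families. Ellipticity cannot be weakened in this theorem.

\begin{theorem}\label{thm:nec}
Let $c$ be smooth with $\sigma>0$. Suppose that \eqref{eq:stab} holds, with $\Gamma=\dX$, for this $c$, a given $f$, and all smooth $\tilde c$ near $c$. Then $f$ is elliptic for $c$.
\end{theorem}

\begin{proof}
Letting $\tilde c\to c$ along a line gives
\[
\|(h,\kappa)\|_{H^s}\le C\big(\|\mA_c(h,\kappa)\|_{H^s}+\|\partial_\nu v\|_{L^2(\dX)}\big)
\]
for $(h,\kappa)\in C_c^\infty(X)^2$, which may be complex valued. Take $(h,\kappa)=t^{-s}\chi(x)e^{it\xi\cdot x}(h_0,\kappa_0)$, with $\chi\in C^\infty_c(X)$, $|\xi|=1$ and constants $h_0,\kappa_0$. By \eqref{eq:v}, $v_j=i(\gamma t)^{-1}(\nabla u_j\cdot\xi)h+O(t^{-1})$ in $H^{s+1}$. Letting $t\to\infty$, we get
\[
\|\chi\|\,|(h_0,\kappa_0)|\le C\sum_j\big\|\chi\,\big(q[u_j](\xi,\xi)h_0+\eta u_j^2\kappa_0\big)\big\|.
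\]
Since $\chi$ is arbitrary, the matrix with rows $(q[u_j](\xi,\xi),\eta u_j^2)$ is uniformly injective on $X$, and by continuity on $\bar X$.
\end{proof}

\section{Conditions for ellipticity and for uniqueness}\label{sec:cond}

For a smooth medium and large $t$, the equation $LU=0$ has complex geometric optics solutions $U=\gamma^{-1/2}e^{t(x_1+ix_2)}(1+r_t)$, smooth on $\bar X$, with $\|r_t\|_{C^1(\bar X)}\le C/t$ \cite[\S3.1]{BU}. Hence $U\neq0$ and
\begin{equation}\label{eq:cgo}
\nabla U=tU\big(e_1+ie_2+O(t^{-1})\big),\qquad|\nabla\operatorname{Re}(e^{i\theta}U)|\ge\tfrac t2|U|\quad\text{for all }\theta\in\Rm.
\end{equation}

\begin{theorem}\label{thm:J}
Let $J_n=3$ if $n=2$ and $J_n=4$ if $n\ge3$. Every smooth medium has a nonempty open set of elliptic families with $J=J_n$. No family with $J<J_n$ is elliptic at any point, for any medium.
\end{theorem}

The existence for $n=2$ is in \cite{BM}, where the optimality for $n=2,3$ is also asserted. By Theorems \ref{thm:main} and \ref{thm:nec}, $J_n$ functionals give \eqref{eq:stab2} at every smooth medium. If $\sigma>0$, fewer never do, even with the boundary terms of \eqref{eq:stab}.

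\begin{proof}
For $J=1$ there is no nonzero form $q_{jk}$. For $J=2$, put $A=u_1\nabla u_2-u_2\nabla u_1$ and $B=u_1\nabla u_2+u_2\nabla u_1$. Then
\begin{equation}\label{eq:AB}
q_{21}(\xi,\xi)=(A\cdot B)|\xi|^2-2(A\cdot\xi)(B\cdot\xi).
\end{equation}
This form is traceless on a plane containing $A$ and $B$, so it has a nontrivial zero.

Let $J=3$ and $n\ge3$, and suppose that the family is elliptic at $x$. Then the $u_j(x)$ are not all zero, and the $q_{jk}$ belong to the pencil $\{\sum c_jq[u_j]:\sum c_ju_j^2(x)=0\}$. Restrict these forms to a three-dimensional space containing the $\nabla u_j(x)$. Two real quadratic forms in at least three variables with no common nontrivial zero have a positive definite combination \cite{Cal}. So $(\operatorname{tr}D)I-2D>0$ for some $D=\sum c_j\nabla u_j\otimes\nabla u_j$ with $\sum c_ju_j^2=0$. Each eigenvalue of $D$ is then less than the sum of the other two, so all three are positive. This forces all $c_j>0$, a contradiction.

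For existence, let $u_1=\operatorname{Re}U$, $u_2=\operatorname{Im}U$ and $u_3=u_1+u_2$. If $n\ge3$, add the positive solution $u_4$ with $f_4=1$. Suppose that all $q_{jk}(x;\xi,\xi)$ vanish for some $|\xi|=1$. Then $q[u_j](\xi,\xi)=\mu u_j^2$ at $x$ for some $\mu$ and all $j$. By polarization, the same holds for every $u$ in the span of $u_1$ and $u_2$.

If $n=2$, the map $u\mapsto\nabla u(x)$ is an isomorphism of this span onto $\Rm^2$. So $u\mapsto q[u](\xi,\xi)$ has rank two, while $u\mapsto\mu u^2(x)$ has rank at most one.

If $n\geq3$, then $|\mu|\le|\nabla\log u_4|^2$, a bound independent of $t$. Choose $u=\operatorname{Re}(e^{i\theta}U)$ with $\xi\cdot\nabla u(x)=0$. Then $|\nabla u|^2=\mu u^2$ at $x$, which contradicts \eqref{eq:cgo} for large $t$.
\end{proof}

Uniqueness holds with fewer functionals.

\begin{theorem}\label{thm:two}
Let $c$ be smooth. The pairs $(f_1,f_2)$ such that
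\begin{equation}\label{eq:hyp}
f_1>0,\qquad u_1|\nabla u_2|>|u_2||\nabla u_1|\quad\text{on }\bar X
\end{equation}
form a nonempty open set. For such a pair, $H_1$, $H_2$ and the values of $\gamma,\partial_\nu u_1,\partial_\nu u_2$ on $\dX$ determine $c$ in $\mC^s$. For a residual set of such pairs, $H_1$ and $H_2$ alone determine $c$ in $\mC^{s+1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:cgo}, we may take $f_1=1$ and $u_2=\operatorname{Re}U$ in \eqref{eq:hyp}. That condition says that $A\cdot B>0$ in \eqref{eq:AB}. Since $q_{21}(\xi,A)=-|A|^2B\cdot\xi$, the equations \eqref{eq:adm} with $N=A$ force $B\cdot\xi=0$ and then $\xi=0$. Thus $\nabla(u_2/u_1)=A/u_1^2$ is admissible everywhere.

By Proposition \ref{prop:ucp} with $\Gamma=\dX$, the function $u_2/u_1$ has no minimum point on the compact set $K$. So $K=\emptyset$. The last statement follows from Lemma \ref{lem:rough} for rough $f_1,f_2$.
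\end{proof}

\begin{remark}
Some restriction on the pair is needed. Let $\eta=-1$ and $f_{1,2}=e^{\pm g}$ with $g$ smooth. For any smooth $\gamma$, solve $\nabla\cdot\gamma\nabla\phi=0$ with $\phi|_{\dX}=g$, and set $\sigma=\gamma|\nabla\phi|^2$. Then $u_{1,2}=e^{\pm\phi}$ and $H_1=H_2=0$, whatever $\gamma$ is.
\end{remark}

\section{Prescribed illuminations}\label{sec:fixed}

In this section $c$ and $\tilde c$ are smooth, so all solutions are smooth in $X$. We use illuminations $f_0>0$, $f_1$ and possibly $f_2$, together with their pairwise sums. By polarization, the data are equivalent to the functions $H_{ij}=\gamma\nabla u_i\cdot\nabla u_j+\eta\sigma u_iu_j$, and they depend only on the span of the $f_i$. For $i,j\geq1$, set
\[
w_i=u_i/u_0,\qquad a=\gamma u_0^2,\qquad b=a\nabla\log u_0 .
\]
Then $\nabla\cdot a\nabla w_i=0$ and
\begin{equation}\label{eq:w}
b\cdot\nabla w_i=H_{0i}-w_iH_{00},\qquad a\nabla w_i\cdot\nabla w_j=H_{ij}-w_iH_{0j}-w_jH_{0i}+w_iw_jH_{00}.
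\end{equation}

Suppose that $c$ and $\tilde c$ have the same data. Put $z_i=\tilde w_i-w_i$, $\bar w_i=\frac12(w_i+\tilde w_i)$, $\alpha=1-a/\tilde a$ and $\psi=\log(\tilde u_0/u_0)$. Subtracting the equations for the two media gives
\begin{gather}
\nabla\cdot\tilde a(\nabla z_i+\alpha\nabla w_i)=0,\label{eq:z1}\\
\alpha\nabla w_i\cdot\nabla w_j+\nabla\bar w_i\cdot\nabla z_j+\nabla\bar w_j\cdot\nabla z_i=\tilde a^{-1}\big(H_{00}z_iz_j-z_i\,b\cdot\nabla w_j-z_j\,b\cdot\nabla w_i\big).\label{eq:z2}
\end{gather}
These equations keep their form when the same constant linear substitution is applied to $(w_i)$ and $(z_i)$.

We call a function \emph{flat} at a point if all its derivatives vanish there. By strong unique continuation \cite{Aro}, a solution of $\nabla\cdot a\nabla w=0$ that is flat at a point of $X$ vanishes identically. We use three elementary facts, in which $w_1$ is nonconstant.
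\begin{enumerate}
\item[(F1)] If $z=0$ on an open set, then $\alpha=0$ and $\nabla w_i\cdot\nabla\psi=0$ there. If also $\psi=0$, that set does not meet $K$.
\item[(F2)] The vector $\nabla w_1$ is admissible wherever it is nonzero.
\item[(F3)] The family is elliptic wherever $\nabla w_1$ and $\nabla w_2$ are linearly independent.
\end{enumerate}
Fact (F1) follows from \eqref{eq:z2}, \eqref{eq:w} and \eqref{eq:diff}, since $\nabla w_1\neq0$ on a dense set.

For the other two, let $u$ be a combination of the $u_i$ with $u(x)=0$. By polarization, $q[u]$ is a combination of the $q_{jk}$ at $x$. For (F2), take $u=u_1-w_1(x)u_0$, so that $\nabla u(x)=u_0\nabla w_1(x)$. Then $q[u](\xi,\nabla u)=-|\nabla u|^2\,\nabla u\cdot\xi$, and $q[u]$ is positive definite on $\nabla u^\perp$. For (F3), given $\xi\neq0$, choose $u$ with $0\ne\nabla u(x)\perp\xi$.

\begin{theorem}\label{thm:six}
Let $f_0>0$, $f_1$, $f_2$ be linearly independent, and let $p\in\dX$ be a maximum point of $f_1/f_0$. Suppose that two smooth media have the same functionals for the six illuminations $f_i$ and $f_i+f_j$, $0\le i<j\le2$. Assume one of the following:
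\begin{enumerate}
\item[(a)] the tangential gradient of $f_2/f_0$ does not vanish at $p$;
\item[(b)] $f_0,f_1,f_2$ are rough;
\item[(c)] $\gamma=\tilde\gamma$ and $\partial_\nu u_i=\partial_\nu\tilde u_i$, $i=0,1,2$, on $\dX$ near $p$.
\end{enumerate}
Then the two media coincide.
\end{theorem}

Condition (a) holds for $(f_0,f_1,f_2)=(1,x_1,x_2)$ on every domain, since $\nu(p)=e_1$. Adding a constant to $x_1$ and $x_2$ makes all six illuminations positive. For $\sigma\equiv\tilde\sigma\equiv0$ and $f_0=1$ the $H_{0j}$ vanish. So, in any dimension, \emph{the three power densities of $x_1$, $x_2$ and $x_1+x_2$ determine a smooth conductivity}, with no condition on the gradients of the solutions.

Proposition \ref{prop:ucp} confines $\partial K$ to the set where ellipticity fails. That set may contain hypersurfaces, and the difficulty is to cross them. We first locate a regular piece of $\partial K$.

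\begin{lemma}\label{lem:strat}
Let $K$ be the closure of an open set, and let $O$ be an open set that meets $\partial K$. Let $\Theta$ be a smooth vector-valued function on $O$ that vanishes, but is not flat, at each point of $\partial K\cap O$. Then there are $x_0\in\partial K\cap O$, an integer $m\ge1$, and smooth $\rho,\Theta_0$ such that, near $x_0$,
\[
K=\{\rho\ge0\},\qquad\Theta=\rho^m\Theta_0,\qquad\nabla\rho\neq0,\qquad\Theta_0\ne0.
\]
\end{lemma}

\begin{proof}
Let $m$ be the least order of vanishing of $\Theta$ on $\partial K\cap O$, attained at $x_0$. Some derivative $\rho$ of order $m-1$ of a component of $\Theta$ has $\nabla\rho(x_0)\neq0$, and $\rho=0$ on $\partial K\cap O$.

In a small neighborhood of $x_0$, each of the connected sets $\{\pm\rho>0\}$ is therefore contained in $K$ or disjoint from it. Exactly one of them is contained in $K$, because $x_0\in\partial K$ and $K$ is the closure of an open set. So $K=\{\rho\geq0\}$ locally, after changing the sign of $\rho$ if necessary. Then $\Theta$ vanishes to order at least $m$ on $\{\rho=0\}$, and Taylor's formula gives $\Theta_0$.
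\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
\emph{Step 1: the boundary.} By Hopf's lemma, $\partial_\nu w_1$ and $\partial_\nu\tilde w_1$ are positive near $p$. Lemma \ref{lem:rough} shows that (b) implies (c).

Assume (a). Let $T$ be the Gram matrix of the tangential gradients of $w_1,w_2$, which is the same for both media, and let $d=(\partial_\nu w_1,\partial_\nu w_2)$. By \eqref{eq:w},
\[
Q:=a(T+d\otimes d)=\tilde a(T+\tilde d\otimes\tilde d)\quad\text{on }\dX ,
\]
and $Q$ is positive definite near $p$. For $0\neq e\perp d$ we get $0<aT(e,e)=Q(e,e)\ge\tilde aT(e,e)$, so $a\ge\tilde a$. By symmetry $a=\tilde a$. Then $d=\tilde d$, since their first components are positive. The first equation of \eqref{eq:w} gives $\partial_\nu\psi=0$, and (c) follows.

So (c) holds in all cases. Proposition \ref{prop:ucp} with $\phi=-w_1$, together with (F2), shows that $p\notin K$. Suppose that $K\ne\emptyset$. Then $\Sigma:=\partial K\cap X\neq\emptyset$.

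\smallskip
\emph{Step 2: a regular piece of $\Sigma$.} The points where a ball contained in $X\setminus K$ touches $K$ are dense in $\Sigma$. By Proposition \ref{prop:ucp}, (F3) and continuity, $\Theta:=\nabla w_1\wedge\nabla w_2$ vanishes on $\Sigma$.

The gradient $F:=\nabla w_1$ does not vanish identically on $\Sigma$. Otherwise Lemma \ref{lem:strat} would give $F=\rho^mF_0$ with $F_0\neq0$. The leading terms of $\nabla\wedge F=0$ and $\nabla\cdot aF=0$ would then give $\nabla\rho\wedge F_0=0$ and $\nabla\rho\cdot F_0=0$ on $\{\rho=0\}$, which is impossible.

Next, $\Theta$ is not flat at any point where $F\ne0$. If it were, using $w_1$ as a coordinate we could write $w_2=g(w_1)$ up to a flat function, with $g$ smooth. The equation for $w_2$ would show that $a|F|^2g''(w_1)$ is flat. Then $w_2$ would differ from an affine function of $w_1$ by a flat solution, contradicting the independence of the $f_i$.

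Apply Lemma \ref{lem:strat} to $\Theta$ on $O=\{x\in X:F\neq0\}$. Near some $x_0\in\Sigma$ we have $K=\{\rho\ge0\}$ and
\[
\nabla w_2=\ell F+\rho^mG,\qquad G\perp F,\qquad G\neq0,
\]
with $\ell$ and $G$ smooth. Taking the curl of this identity, and the divergence after multiplying by $a$, gives
\[
\nabla\ell\wedge F+m\rho^{m-1}\nabla\rho\wedge G=O(\rho^m),\qquad F\cdot\nabla\ell=O(\rho^{m-1}).
\]
These imply the first assertion below, and the exterior product of the first relation with $F$ gives the second:
\begin{equation}\label{eq:geom}
\nabla\ell=O(\rho^{m-1}),\qquad\nabla\rho\in\operatorname{span}(F,G)\quad\text{on }\{\rho=0\}.
\end{equation}

\smallskip
\emph{Step 3: a constant-coefficient system.} Let $F_1,F_2\in\Rm^n$ be linearly independent, and consider
\begin{equation}\label{eq:model}
\Delta Z_i+F_i\cdot\nabla A=0,\qquad A\,F_i\cdot F_j+F_i\cdot\nabla Z_j+F_j\cdot\nabla Z_i=0,\qquad i,j=1,2.
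\end{equation}
Let $\zeta\in\mathbb C^n$ and $\beta_i=F_i\cdot\zeta$. We claim that the symbol of \eqref{eq:model}, with $\nabla$ replaced by $\zeta$, is injective unless $\beta=0$ and $\zeta\cdot\zeta=0$.

Indeed, let $(A,Z)$ be in its kernel. If $A\neq0$, then $\beta=-(\zeta\cdot\zeta)Z/A$, and the Gram matrix $(F_i\cdot F_j)$ would be a multiple of $Z\otimes Z$. So $A=0$. Then $(\zeta\cdot\zeta)Z=0$ and $\beta\otimes Z+Z\otimes\beta=0$, whence $Z=0$.

Two consequences follow. First, \eqref{eq:model} is elliptic. Second, if $0\neq N\in\operatorname{span}(F_1,F_2)$, every smooth solution with $|Z(y)|\le Ce^{N\cdot y}$ on $\Rm^n$ vanishes. To see this, note that $e^{-N\cdot y}Z$ is bounded and that $e^{-N\cdot y}A$ is tempered by the equation with $i=j=1$. Their Fourier transform is annihilated by the symbol at $\zeta=N+i\xi$. This symbol is injective for every real $\xi$, because $\operatorname{Re}\beta\ne0$.

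\smallskip
\emph{Step 4: crossing $\Sigma$.} We claim that $z=0$ near $x_0$. Suppose not. For a small fixed $\delta$, define on $\Omega=\{\rho>0,\ |x-x_0|<\delta\}$
\[
\mu=|z_1|+\rho^{-m}|z_2-\ell z_1|,\qquad\omega=\frac{\delta^2-|x-x_0|^2}{\rho}.
\]
Since $z$ is flat on $\{\rho=0\}$, the function $\omega^\tau\mu$ tends to zero at $\partial\Omega$ for each $\tau>0$. It attains a positive maximum at some $x_\tau\in\Omega$.

The function $\mu$ is bounded, and by assumption $\omega$ is unbounded on $\{\mu>0\}$. So $\omega(x_\tau)\to\infty$ as $\tau\to\infty$. In particular $\rho_\tau:=\rho(x_\tau)\to0$, and along a subsequence $x_\tau\to x_*$ with $\rho(x_*)=0$. Let $N=\nabla\rho(x_*)$, $\eps=\rho_\tau/\tau$ and $x=x_\tau+\eps y$. Because $\omega(x_\tau)\to\infty$, maximality gives
\begin{equation}\label{eq:growth}
\frac{\mu(x)}{\mu(x_\tau)}\le\Big(\frac{\omega(x_\tau)}{\omega(x)}\Big)^\tau\longrightarrow e^{N\cdot y}\qquad\text{locally uniformly in }y.
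\end{equation}

Make the constant substitution
\[
w_2^\tau=\rho_\tau^{-m}\big(w_2-\ell(x_\tau)w_1\big),\qquad z_2^\tau=\rho_\tau^{-m}\big(z_2-\ell(x_\tau)z_1\big).
\]
Then $\nabla w_2^\tau=\rho_\tau^{-m}(\ell-\ell(x_\tau))F+(\rho/\rho_\tau)^mG$. On the ball $|x-x_\tau|\le\rho_\tau/C$, the first part of \eqref{eq:geom} shows that the derivatives of order $k$ of this field are $O(\rho_\tau^{-k})$, and that $|z_1|+|z_2^\tau|\le C\mu$. By flatness, $z_1$, $z_2^\tau$ and all their derivatives tend to zero uniformly on that ball. Set
\[
Z^\tau(y)=\frac{(z_1,z_2^\tau)(x)}{\mu(x_\tau)},\qquad A^\tau(y)=\frac{\eps\,\alpha(x)}{\mu(x_\tau)}.
\]
Regard \eqref{eq:z1}--\eqref{eq:z2} as a linear system for $(A^\tau,Z^\tau)$, with $\bar w$ and one factor of $z_iz_j$ treated as coefficients. By the bounds just stated, its coefficients converge in $C^\infty_{\rm loc}(\Rm^n)$ to those of \eqref{eq:model} with $F_1=F(x_*)$ and $F_2=G(x_*)$.

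Eliminating $A^\tau$ by the equation with $i=j=1$ leaves a redundant elliptic system for $Z^\tau$. By \eqref{eq:growth} and interior elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a solution of \eqref{eq:model} with
\[
|Z|\le Ce^{N\cdot y},\qquad|Z_1(0)|+|Z_2(0)|=1.
\]
By \eqref{eq:geom}, $N\in\operatorname{span}(F_1,F_2)$. This contradicts Step 3 and proves the claim.

By (F1), $F\cdot\nabla\psi=G\cdot\nabla\psi=0$ near $x_0$. One of $F,G$ is transversal to $\{\rho=0\}$ by \eqref{eq:geom}, and $\psi=0$ where $\rho<0$. So $\psi=0$ near $x_0$. Hence $x_0\notin K$, a contradiction.
\end{proof}

Three functionals suffice when the critical points are nondegenerate.

\begin{theorem}\label{thm:three}
Let $c$ be smooth and $f_0>0$. Suppose that $w=u_1/u_0$ has only nondegenerate critical points, none of them on $\dX$. Then the functionals of $f_0$, $f_1$, $f_0+f_1$ and the values of $\gamma,\partial_\nu u_0,\partial_\nu u_1$ on $\dX$ determine $c$ among smooth media. If $f_0$ and $f_1$ are rough, the boundary values are not needed. For each smooth $c$, the hypothesis on $w$ holds for an open dense set of pairs with $f_0>0$.
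\end{theorem}

\begin{proof}
By Lemma \ref{lem:rough}, we may assume that the boundary values agree. Suppose that $K\ne\emptyset$. Subtracting a multiple of $f_0$ from $f_1$, we may assume that $\min_Kw=0$. By Proposition \ref{prop:ucp} and (F2), the minimum is attained only at critical points of $w$. These are finitely many and lie in $X$. For small $\eps$, the set $K\cap\{w\le\eps\}$ is thus compactly contained in small disjoint balls centered at such points.

We work in one ball and let $r$ be the distance to its center. There $|\nabla w|\simeq r$ and $|w|\le Cr^2$. The center is a saddle, so by the Morse lemma a point with $w>0$ is within $C\sqrt w$ of $\{w<0\}$, where $z:=z_1$ vanishes. Hence $z$ and its derivatives are $O(w^k)$ for every $k$, which justifies the integrations below.

Solving \eqref{eq:z2} for $\alpha$ and substituting in \eqref{eq:z1} gives
\[
\partial_ip^{ij}\partial_jz=O\Big(\frac{|z|+|\nabla z|}r\Big),\qquad
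p=\tilde a\Big(I-\frac{\nabla w\otimes\nabla\bar w+\nabla\bar w\otimes\nabla w}{|\nabla w|^2}\Big).
\]
With $e=\nabla w/|\nabla w|$, we have $p=\tilde a(I-2e\otimes e)+o(1)$ as $r\to0$, and $\nabla p=O(1/r)$. Let $\chi(t)=(t^{-\tau}-\eps^{-\tau})_+$ for $t>0$. Multiply the equation by $\chi(w)\nabla w\cdot\nabla z$ and integrate by parts over $\{w>0\}$. The terms containing $\chi'$ add up to
\[
\chi'|\nabla w|^2\big(\tfrac12p(\nabla z,\nabla z)-p(\nabla z,e)\,e\cdot\nabla z\big)=\tfrac12\chi'|\nabla w|^2(\tilde a+o(1))|\nabla z|^2 .
\]
All other terms are $O(\chi\,(|\nabla z|^2+z^2))$. Using also $\int\nabla\cdot(\chi z^2\nabla w)=0$, we obtain
\[
\int|\chi'(w)|\,r^2\,(|\nabla z|^2+z^2)\le C\int\chi(w)\,(|\nabla z|^2+z^2),
\]
with $C$ independent of $\tau$. Since $|\chi'(w)|r^2\ge C^{-1}\tau\chi(w)$, taking $\tau$ large gives $z=0$ on $\{w<\eps\}$.

By (F1), $\nabla w\cdot\nabla\psi=0$ there. Integrating $\nabla\cdot(a\psi^2(\eps-w)_+\nabla w)$ over the ball gives $\psi=0$ on $\{w<\eps\}$. So the center is not in $K$, a contradiction.

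The hypothesis on $w$ is open in $C^2(\bar X)$. For density, take the real and imaginary parts of the solutions \eqref{eq:cgo} with phases $x_1+ix_j$, $2\le j\le n$, and divide them by $u_0$. For large $t$, this gives functions $\omega_k$ whose gradients span $\Rm^n$ at every point of $\bar X$. By Sard's theorem, $w+\sum t_k\omega_k$ satisfies the hypothesis for almost every $(t_k)$.
\end{proof}

\begin{remark}
Let $X\subset\Rm^2$ be simply connected, and let $f_1/f_0$ have exactly two critical points on $\dX$. By \cite{Ale} and Hopf's lemma, $w$ has no critical point, whatever the medium. So in the plane three prescribed illuminations, with $f_0$ and $f_1$ rough, determine all smooth media. For $n\ge3$, we leave open whether three, four or five prescribed illuminations can do the same. The proof of Theorem \ref{thm:three} does not extend to general degenerate critical points.
\end{remark}

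\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{ABD} G. S. Alberti, G. Bal and M. Di Cristo, \emph{Critical points for elliptic equations with prescribed boundary conditions}, Arch. Ration. Mech. Anal. 226 (2017), 117--141.

\bibitem{Ale} G. Alessandrini, \emph{An identification problem for an elliptic equation in two variables}, Ann. Mat. Pura Appl. 145 (1986), 265--295.

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{B-APDE} G. Bal, \emph{Cauchy problem for ultrasound-modulated EIT}, Anal. PDE 6 (2013), 751--775.

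\bibitem{B-CM} G. Bal, \emph{Hybrid inverse problems and redundant systems of partial differential equations}, Contemp. Math. 615 (2014); arXiv:1210.0265.

\bibitem{BBMT} G. Bal, E. Bonnetier, F. Monard and F. Triki, \emph{Inverse diffusion from knowledge of power densities}, Inverse Probl. Imaging 7 (2013), 353--375.

\bibitem{BM} G. Bal and S. Moskow, \emph{Local inversions in ultrasound-modulated optical tomography}, Inverse Problems 30 (2014), 025005; arXiv:1303.5178.

\bibitem{BS} G. Bal and J. C. Schotland, \emph{Inverse scattering and acousto-optic imaging}, Phys. Rev. Lett. 104 (2010), 043902.

\bibitem{BU} G. Bal and G. Uhlmann, \emph{Inverse diffusion theory of photoacoustics}, Inverse Problems 26 (2010), 085010.

\bibitem{BR} T. Brander and T. Ringholm, \emph{Boundary determination for hybrid imaging from a single measurement}, arXiv:1904.00644.

\bibitem{Cal} E. Calabi, \emph{Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. 15 (1964), 844--846.

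\bibitem{CFGK} Y. Capdeboscq, J. Fehrenbach, F. de Gournay and O. Kavian, \emph{Imaging by modification: numerical reconstruction of local conductivities from corresponding power density measurements}, SIAM J. Imaging Sci. 2 (2009), 1003--1030.

\bibitem{EI} M. Eller and V. Isakov, \emph{Carleman estimates with two large parameters and applications}, Contemp. Math. 268 (2000), 117--136.

\bibitem{Hor} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{KS} P. Kuchment and D. Steinhauer, \emph{Stabilizing inverse problems by internal data}, Inverse Problems 28 (2012), 084007.

\bibitem{KS2} P. Kuchment and D. Steinhauer, \emph{Stabilizing inverse problems by internal data. II. Non-local internal data and generic linearized uniqueness}, arXiv:1407.0763.

\bibitem{MB} F. Monard and G. Bal, \emph{Inverse diffusion problems with redundant internal information}, Inverse Probl. Imaging 6 (2012), 289--313.

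\bibitem{Sol} V. A. Solonnikov, \emph{Overdetermined elliptic boundary-value problems}, J. Soviet Math. 1 (1973), 477--512.

\end{thebibliography}
\end{document}
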